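\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\Bscr{\mathcal B}\def\Cscr{\mathcal C}\def\Hscr{\mathcal H}
\def\Kscr{\mathcal K}\def\Pscr{\mathcal P}\def\Rscr{\mathcal R}
\def\Tscr{\mathcal T}\def\ZZ{\mathbb Z}
\def\mod{\operatorname{mod}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\coh}{coh}
\newcommand{\xto}{\xrightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{theorems}[lemmas]{Theorem}
\theoremstyle{definition}
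\newtheorem{example}[theorem]{Example}

\title{On recognizing cluster categories without an enhancement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Keller, Murfet and Van den Bergh proved that an algebraic $3$-Calabi-Yau category with a $3$-cluster tilting object $T$ such that $\End(T)=k$ is an orbit category attached to a Kronecker quiver with $n$ arrows. We show that the word ``algebraic'' may be deleted if $n\neq 2$, and that in characteristic two it may not be deleted if $n=2$. More generally we remove this hypothesis from the recognition theorems of Keller-Reiten and Hanihara for wild hereditary algebras.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over a field $k$ and write $Q_n$ for the Kronecker quiver with $n$ arrows. The following two categories were studied by Iyama and Yoshino \cite{IY}.
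\begin{example}\label{ex1}
The stable category of maximal Cohen-Macaulay modules over the third Veronese subring of $k[[x_1,x_2,x_3]]$. It is $2$-Calabi-Yau and has a cluster tilting object with endomorphism ring $kQ_3$.
\end{example}
\begin{example}\label{ex2}
The same category for the second Veronese subring of $k[[x_1,\dots,x_4]]$. It is $3$-Calabi-Yau and has a $3$-cluster tilting object $T$ with $\End(T)=k$ and $\dim\Ext^{-1}(T,T)=6$.
\end{example}
Both are orbit categories of derived categories of quivers. For Example \ref{ex1} this follows from the recognition theorem of Keller and Reiten \cite{KR}. For Example \ref{ex2} it follows from the main result of Keller, Murfet and Van den Bergh.
\begin{theorem}\cite[Thm.\ 1.4]{KMV}\label{kmv}
Let $\Tscr$ be an algebraic Krull-Schmidt $3$-Calabi-Yau category and let $T$ be a $3$-cluster tilting object with $\End(T)=k$. Put $n=\dim\Ext^{-1}(T,T)$. Then $\Tscr$ is triangle equivalent to $D^b(\mod(kQ_n))/(\tau^{1/2}[-1])$ for a square root $\tau^{1/2}$ of the Auslander-Reiten translate.
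\end{theorem}
Hanihara \cite{Ha} extended these results to algebraic $d$-Calabi-Yau categories with a $d$-cluster tilting object $T$ for which $\End(T\oplus\dots\oplus T[-(d-2)])$ is hereditary without Dynkin blocks. Beyond the hereditary case there are the reconstruction theorems of Keller-Liu \cite{KeLi} and Tomonaga \cite{To}.

All these results start from a DG-enhancement, which is used to construct the equivalence. This is a real assumption, since $k$-linear triangulated categories need not have one \cite{RV}. We show that in Theorem \ref{kmv} it is superfluous, with one exception.
\begin{theorem}\label{main}(see \S\ref{pfmain})
Let $\Tscr$ be any $k$-linear Hom-finite Krull-Schmidt $3$-Calabi-Yau triangulated category and let $T$ be a $3$-cluster tilting object with $\End(T)=k$. If $n=\dim\Ext^{-1}(T,T)$ is different from $2$, then $\Tscr$ is triangle equivalent to $D^b(\mod(kQ_n))/(\tau^{1/2}[-1])$ for a square root $\tau^{1/2}$ of $\tau$. In particular $\Tscr$ is algebraic.
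\end{theorem}
\begin{theorem}\label{exotic}(see \S\ref{two})
Over every perfect field $k$ of characteristic two there is a pair $(\Tscr,T)$ as in Theorem \ref{main}, but with $n=2$, such that $\Tscr$ is not algebraic.
\end{theorem}
For $n\ge3$ Theorem \ref{main} is a special case of the following result.
\begin{theorem}\label{general}(see \S\ref{pfgeneral})
Let $\Tscr$ be any $k$-linear Hom-finite Krull-Schmidt triangulated category with a Serre functor and a basic $d$-cluster tilting object $T$, $d\ge2$. Put
\[
P=T\oplus T[-1]\oplus\dots\oplus T[-(d-2)],\quad H=\End(P),\quad U=\Hom(P,P[-1]).
\]
Assume that $H$ is wild hereditary in the sense of \S\ref{conv}. Then $\sigma^{-1}=-\otimes^L_HU$ is an autoequivalence of $D^b(\mod(H))$ and there is a triangle equivalence
\[
\Tscr\cong D^b(\mod(H))/(\sigma[-1]).
\]
In particular $\Tscr$ is algebraic. If $\Tscr$ is $d$-Calabi-Yau then $\sigma^{d-1}\cong\tau$.
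\end{theorem}
Thus in wild type the theorems of \cite{KR} and \cite{Ha} hold for arbitrary triangulated categories. Note that the hypotheses of Theorem \ref{general} and the pair $(H,U)$ involve only the linear category and its shift functor. Hence these determine the triangulation up to equivalence. This applies to Examples \ref{ex1} and \ref{ex2}.

\medskip

Let us outline the proof of Theorem \ref{general}. We first present $\Tscr$ as a square zero extension of a hereditary abelian category $\Hscr$ on which the shift acts as $\sigma$. In wild type the regular objects of $\Hscr$ are spread out along a real line of slopes, and $\sigma$ translates this line. This allows us to squeeze Hochschild cycles, and also triangles, into an interval that is short compared with the translation. On such an interval the obstructions to uniqueness vanish. For $n=2$ the functor $\sigma$ fixes regular objects, and we use this to change the triangulation.

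We do not decide the case $n=2$ in characteristic different from two, and we do not treat general tame or Dynkin algebras.

\section{Acknowledgement}
Several ideas are taken from earlier work. The object $P$, the bimodule $U$, its relation with $\tau$ and the description of the indecomposables in \S\ref{pres} are due to Hanihara \cite{Ha}, extending \cite{KMV}. We reprove what we need in order to make visible that no enhancement is used. Hubery \cite{Hu} characterized derived categories of hereditary categories without using enhancements. His theorem needs the vanishing of negative extensions and does not apply here, but the factorization in Lemma \ref{crit} occurs in his proof. Lemma \ref{generic} is modelled on Schofield's treatment of Schur roots \cite{Sch}.

In \S\ref{two} we combine Heller's parametrization of pretriangulations \cite{He} with K\"ulshammer's adjoint of the $p$-th power map \cite{Ku}. Heller's parametrization has recently been used to produce exotic structures in \cite{CIL,DM,HL}, and testing the octahedral axiom by a lifting property is a theme of \cite{HL}.

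\section{Notations and conventions}\label{conv}
Categories and functors are $k$-linear. Triangulated categories are essentially small, Hom-finite and Krull-Schmidt, and they satisfy Verdier's axioms TR1--TR4. The shift is written $[1]$ or $\Sigma$. \emph{Algebraic} means triangle equivalent to the stable category of a $k$-linear Frobenius category. If $T$ is $d$-cluster tilting then $\add T$ consists of the $Y$ with $\Hom(T,Y[i])=0$ for $0<i<d$.

Modules are finite dimensional right modules and $D=\Hom_k(-,k)$. We call a finite dimensional algebra $H$ \emph{wild hereditary} if $H/\operatorname{rad}H$ is separable and $H\otimes\bar k$ is Morita equivalent to the path algebra of an acyclic quiver with no Dynkin or Euclidean component. Such an $H$ has projective dimension one as a bimodule, and $\Hom_H(DH,H)=0$. We regard $\tau$ as an autoequivalence of $D^b(\mod(H))$.

\section{Universal coefficient functors}\label{ucf}
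In \S\ref{ucf}, \S\ref{pfunique} and the appendix we fix a wild hereditary algebra $H$, an integer $m\geq1$, and an autoequivalence $\sigma^{-1}=-\otimes^L_HU$ of $D^b(\mod(H))$. We assume that the bimodule $U$ is preprojective as a right module and that $\sigma^{-m}H\cong\tau^{-1}H$.

\subsection{The category $\Hscr$}\label{heart}
Let $\Pscr=\add\{\tau^jH\mid j\in\ZZ\}$, let $\Rscr$ be the category of regular modules, and put $\Hscr=\add(\Pscr\cup\Rscr)$. This is the tilt \cite{HRS} of $\mod(H)$ at the split torsion pair whose torsion class consists of the preinjectives. It is a hereditary abelian category, every indecomposable of $D^b(\mod(H))$ lies in a shift of $\Hscr$, and
\[
\Ext^1(X,Y)=D\Hscr(Y,\tau X),\qquad \Hscr(\Rscr,\Pscr)=0.
\]
In particular quotients in $\Hscr$ of regular objects are regular.

Since $\sigma$ commutes with $\tau$ we have $\Pscr=\sigma^{-m}\Pscr\subset\sigma^{-1}\Pscr\subset\Pscr$. So $\sigma$ preserves $\Pscr$. It also preserves $\Rscr=\{X\mid\Hom(\Pscr,X[i])=0\text{ for }i\ne0\}$, and hence $\Hscr$. From $\sigma^{mj}H\cong\tau^jH$ we see that $\sigma^{mj}X$ is a module if and only if $\tau^jX$ is one. Therefore
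\begin{equation}\label{char}
X\in\Hscr\iff\sigma^{-j}X\in\mod(H)\text{ for all }j\gg0.
\end{equation}
The modules lying in $\Hscr$ are closed under submodules. Hence
\begin{equation}\label{exact}
\parbox{.8\textwidth}{an exact sequence of modules $X\to Y\to Z\to V$ with all terms in $\Hscr$ is exact at $Y$ in $\Hscr$.}
\end{equation}
For an indecomposable $X\in\Pscr$ let $\hgt X$ be the largest $j$ such that $\sigma^jX$ is a module. The objects of $\Pscr$ which are not modules are shifted preinjectives, which receive no maps from modules. So
\begin{equation}\label{height}
\hgt\sigma X=\hgt X-1,\quad\hgt\tau X=\hgt X-m,\quad \Hscr(X,Y)\neq0\Rightarrow\hgt X\le\hgt Y.
\end{equation}
Finally we put $G=\sigma\tau$ and define an $\Hscr$-bimodule
\begin{equation}\label{E}
E(X,Y)=\Ext^1(X,\sigma^{-1}Y)=D\Hscr(Y,GX).
\end{equation}
It is right exact in both variables.

\subsection{Windows}
Wildness is used through the following result, which is proved in the appendix. The number $6$ is a normalization that avoids fractions.
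\begin{propositions}\label{windows}
There are full additive subcategories $\Rscr_{>a}$ and $\Rscr_{<a}$ of $\Rscr$, $a\in\ZZ$, which are closed under extensions and have the following properties. Here $\Rscr(a,b)=\Rscr_{>a}\cap\Rscr_{<b}$.
\begin{enumerate}
\item[(W1)] $\Rscr_{>a+1}\subset\Rscr_{>a}$ and $\Rscr_{<a}\subset\Rscr_{<a+1}$, and $\Rscr$ is the union of the $\Rscr(a,b)$.
\item[(W2)] $\Hom(\Rscr_{>a},\Rscr_{<a})=0$.
\item[(W3)] $\sigma\Rscr_{>a}=\Rscr_{>a+6}$ and $\sigma\Rscr_{<a}=\Rscr_{<a+6}$.
\item[(W4)] For $a<b$ there is an exact sequence $0\to N'\to N\to(DH)^r\to0$ with $r\ge1$ and $N,N'\in\Rscr(a,b)$.
\item[(W5)] For $a<b$ and $X\in\Rscr$ there is an exact sequence $0\to F\to X'\to X\to0$ with $F\in\Rscr(a,b)$ and $X'\in\Rscr_{<b}$.
\end{enumerate}
\end{propositions}

\subsection{The uniqueness theorem}
Let $\Tscr$ be triangulated and let $h:\Tscr\to\Hscr$ be a homological functor equipped with an isomorphism $h\Sigma\cong\sigma h$. A \emph{ghost} is a morphism killed by $h$. If $X\to Y\to Z\xto{u}\Sigma X$ is a triangle and $u$ is a ghost, then $0\to hX\to hY\to hZ\to0$ is exact. We denote its class by $e(u)$. We call $h$ a \emph{universal coefficient functor} if
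\begin{enumerate}
\item[(U1)] $h$ is full and essentially surjective, and any composite of two ghosts is zero;
\item[(U2)] $e$ is a bijection from the ghosts $Z\to\Sigma X$ to $\Ext^1(hZ,hX)$, for all $X,Z$.
\end{enumerate}
By (U1) the functor $h$ reflects isomorphisms and the ghosts form an $\Hscr$-bimodule. By TR3 the map $e$ is natural, so it identifies this bimodule with $E$.
\begin{theorems}\label{unique}
Any two triangulated categories which admit universal coefficient functors to $(\Hscr,\sigma)$ are triangle equivalent.
\end{theorems}
\begin{lemmas}\label{orbit}
The orbit category $\Cscr=D^b(\mod(H))/(\sigma[-1])$ is an algebraic triangulated category and has a universal coefficient functor.
\end{lemmas}
\begin{proof}
The functor $\sigma^{-1}[1]$ sends $\Hscr[j]$ onto $\Hscr[j+1]$. So every orbit of indecomposables meets $\Hscr$ exactly once. By \cite[Thm.\ 1]{Ke} and its proof, $\Cscr$ is algebraic triangulated and the projection from $D^b(\mod(H))$ is exact. For $X,Y\in\Hscr$ we have $\Cscr(X,Y)=\Hscr(X,Y)\oplus E(X,Y)$. Let $h$ be the projection to the first summand. Then $h\Sigma\cong\sigma h$ and (U1) holds. For $j\gg0$ the $H$-module $\Cscr(\sigma^jH,Y)$ is $\sigma^{-j}hY$, so $h$ is homological by \eqref{exact}. The images of the short exact sequences of $\Hscr$ give (U2).
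\end{proof}

\section{Proof of Theorem \ref{unique}}\label{pfunique}
\subsection{Vanishing of Hochschild cohomology}
\begin{lemmas}\label{tor}
Let $\Bscr\subset\mod(H)$ be a full additive subcategory closed under extensions. Let $0\to X_1\to X_0\to X\to0$ be exact with $X_0,X_1\in\Bscr$, and let $L$ be any module. Then
\[
\Tor_j^{\Bscr}(\Hom(-,X),\Hom(L,-))=0\quad\text{for }j>0.
\]
If $\Ext^1(L,X_1)=0$, then composition identifies $\Tor_0$ with $\Hom(L,X)$.
\end{lemmas}
\begin{proof}
For a finite set $\lambda$ of morphisms $Y_i\to X$ with $Y_i\in\Bscr$, put $X_0^\lambda=X_0\oplus\bigoplus Y_i$ and $X_1^\lambda=\ker(X_0^\lambda\to X)$. Then $X_1^\lambda$ is an extension of $\bigoplus Y_i$ by $X_1$, so it is in $\Bscr$. The filtered colimit over $\lambda$ of the complexes $\Bscr(-,X_1^\lambda)\to\Bscr(-,X_0^\lambda)$ is a flat resolution of the $\Bscr$-module $\Hom(-,X)$. So $\Tor$ is computed by the colimit of the maps $\Hom(L,X_1^\lambda)\to\Hom(L,X_0^\lambda)$. These are injective. If $\Ext^1(L,X_1)=0$ then every map $L\to X$ lifts to $X_0$, so they all have cokernel $\Hom(L,X)$.
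\end{proof}
\begin{propositions}\label{hh}
One has $\HH^j(\Hscr,E)=0$ for $j>0$, where $\Hscr$ is regarded as a $k$-linear category.
\end{propositions}
\begin{proof}
Put $M(Y,X)=\Hscr(Y,GX)$. By \eqref{E} the Hochschild cochain complex of $E$ is dual to the chain complex of $M$. So we must prove $\HH_j(\Hscr,M)=0$ for $j>0$. This may be computed with indecomposable objects, and then chains are spanned by strings of nonzero maps $X_0\to\dots\to X_j\to GX_0$. If one $X_i$ is in $\Pscr$ then all of them are, which contradicts \eqref{height}. By (W1) it is therefore enough to treat $\Bscr=\Rscr(a,b)$, $a<b$, in place of $\Hscr$. We use induction on $b-a$.

Assume $b-a\le6$. For $X,Y\in\Bscr$ we have $\Ext^1(Y,GX)=D\Hom(\sigma X,Y)=0$ by (W2) and (W3). So a projective bimodule resolution of $H$ of length one gives an exact sequence of $\Bscr$-bimodules $0\to M\to M^0\to M^1\to0$, in which the $M^i$ are summands of finite sums of copies of
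\[
\Hom_k(Y,GX)=\Hom(Y,DH)\otimes_k\Hom(G^{-1}H,X).
\]
The Hochschild homology of the latter is $\Tor^\Bscr_*(\Hom(-,DH),\Hom(G^{-1}H,-))$. It vanishes in positive degrees by (W4) and Lemma \ref{tor}. Hence so does $\HH_*(\Bscr,M)$.

Assume $b-a>6$ and put $\Bscr'=\Rscr(a,b-1)$. For $X\in\Bscr$ choose $0\to F\to X'\to X\to0$ as in (W5) for the interval $(b-2,b-1)$. Then $F,X'\in\Bscr'$. For $Y\in\Bscr$ we have $\Ext^1(G^{-1}Y,F)=D\Hom(F,\sigma^{-1}Y)=0$. Lemma \ref{tor} with $L=G^{-1}Y$ shows that $\Bscr\otimes^L_{\Bscr'}M\to M$ is a quasi-isomorphism of $\Bscr$-bimodules. Hence
\[
\HH_*(\Bscr,M)=\HH_*(\Bscr,\Bscr\otimes^L_{\Bscr'}M)=\HH_*(\Bscr',M\otimes^L_\Bscr\Bscr)=\HH_*(\Bscr',M).
\]
For the middle equality, note that both sides are computed by the double complex of strings $X_0\to\dots\to X_p\to Y_0\to\dots\to Y_q\to GX_0$ with $X_i\in\Bscr'$ and $Y_i\in\Bscr$.
\end{proof}

\subsection{The underlying category and its shift}
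Let $(\Tscr,h)$ and $(\Tscr',h')$ be as in the theorem. We take $\Hscr$ skeletal. By (U1) we may assume that $h,h'$ are the identity on objects and that $h\Sigma=\sigma h$, $h'\Sigma'=\sigma h'$. Both categories are square zero extensions of $\Hscr$ by $E$. As $\HH^2(\Hscr,E)=0$, both extensions split. So we may assume $\Tscr=\Tscr'$ and $h=h'$, with the same identification of the ghosts with $E$.

By the rotation axiom both $\Sigma$ and $\Sigma'$ act on $E$ as $-\sigma$. Hence $\Sigma^{-1}\Sigma'$ induces the identity on $\Hscr$ and on $E$, so it is given by a derivation $\Hscr\to E$. As $\HH^1(\Hscr,E)=0$ this derivation is inner. Thus there is an isomorphism $\Sigma'\cong\Sigma$ of the form $1+{}$ghost. Composing with it does not change ghosts.

We are reduced to the following situation. We have one category $\Tscr$ with one shift $\Sigma$, and two triangulations $\Delta,\Delta'$ for which $h$ is a universal coefficient functor with the same map $e$. We will prove $\Delta=\Delta'$.

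We write $\bar f=hf$. A morphism is \emph{common} if it occurs in a triangle belonging to both $\Delta$ and $\Delta'$. In that case a triangle containing it is in $\Delta$ if and only if it is in $\Delta'$. In particular, if one map of a $\Delta$-triangle is common then all three are. We must show that every morphism is common.

\subsection{Three lemmas on common morphisms}
\begin{lemmas}\label{ghost}
Ghosts are common.
\end{lemmas}
\begin{proof}
Let $u:Z\to\Sigma X$ be a ghost, and let $(f,g,u)\in\Delta$ and $(f',g',u)\in\Delta'$. These triangles define the same extension. So we may assume that they have the same middle term $Y$, and that $\bar f=\bar f'$, $\bar g=\bar g'$. Since $E(Y,Y)\to E(X,Y)$ is surjective, an automorphism of $Y$ of the form $1+{}$ghost makes $f'=f$. Now $g-g'$ is a ghost killed by $f$. By exactness of $E(Z,Z)\to E(Y,Z)\to E(X,Z)$ we get $g=(1+b)g'$ with $b$ a ghost. As $u(1+b)=u$, the two triangles are isomorphic.
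\end{proof}
In the next two lemmas $X\xto fY\xto gZ\xto u\Sigma X$ is a triangle in $\Delta$.
\begin{lemmas}\label{move}
Let $p:Z'\to Z$ be such that $\Tscr(Z,\Sigma X)\to\Tscr(Z',\Sigma X)$ is injective. If $up$ is common then so is $u$.
\end{lemmas}
\begin{proof}
We first note that $(f,g,\tilde u)\in\Delta'$ for some $\tilde u$. Indeed $f$ is the direct sum of a right minimal map and a map with target $0$, so we may assume for this purpose that $f$ is right minimal. Then in either triangulation the third map of a triangle on $f$ is radical. So the second map is a left minimal weak cokernel of $f$, and this is unique up to isomorphism.

Let $X\to Y'\xto{g'}Z'\xto{up}\Sigma X$ be in $\Delta\cap\Delta'$. By TR3 for $\Delta$ there is a morphism $(1,q,p)$ from it to $(f,g,u)$. By TR3 for $\Delta'$ there is a morphism $(1,q,\tilde p)$ from it to $(f,g,\tilde u)$. As $(\tilde p-p)g'=0$, we have $\tilde p=(1+bu)p$ for some $b:\Sigma X\to Z$. Then $\tilde u(1+bu)p=up$, and injectivity gives $\tilde u(1+bu)=u$. Since also $(1+bu)g=g$, we have a morphism $(1,1,1+bu)$ from $(f,g,u)$ to $(f,g,\tilde u)$. It is an isomorphism by the five lemma.
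\end{proof}
For use below we record how the term $Y$ changes. If $F\to Z'\xto pZ\xto\xi\Sigma F$ is in $\Delta$, then the octahedral axiom gives a triangle
\begin{equation}\label{newY}
F\to Y'\to Y\xto{\xi g}\Sigma F.
\end{equation}
\begin{lemmas}\label{crit}
Put $A=\ker\bar f$ and $C=\coker\bar f$, so that $C\cong\im\bar g$ and $\sigma A\cong\coker\bar g$. If $\Hscr(C,Y)=0$ and $\Hscr(\sigma A,Z)=0$, then $f$ is common.
\end{lemmas}
\begin{proof}
As $\Hscr$ is hereditary, $0\to\im\bar f\to Y\to C\to0$ is the push-out of an extension $0\to X\to L\to C\to0$. So $\bar f=\bar p\bar i$, where $\bar i:X\to L$ is a monomorphism and $\bar p:L\to Y$ is an epimorphism with kernel $\bar i(A)$. Since $E(X,L)\to E(X,Y)$ is surjective we can choose lifts with $f=pi$. We obtain $\Delta$-triangles
\[
X\xto iL\xto qC\xto\delta\Sigma X,\qquad A\xto\iota L\xto pY\xto\partial\Sigma A,
\]
where $\delta$, $\partial$ and $q\iota$ are ghosts. The octahedral axiom for $\Delta$ gives a triangle $A\xto{q\iota}C\xto jZ\xto r\Sigma A$ with
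\begin{equation}\label{oct}
gp=jq,\qquad uj=\delta,\qquad(\Sigma i)u=-(\Sigma\iota)r.
\end{equation}
By Lemma \ref{ghost} these three triangles are also in $\Delta'$. Apply the octahedral axiom for $\Delta'$ to the first two, and identify the resulting triangle on $q\iota$ with the third. We get $(f,\tilde g,\tilde u)\in\Delta'$ such that $\tilde g,\tilde u$ satisfy \eqref{oct} as well.

Since $(g-\tilde g)p=0$ we have $g-\tilde g=t\partial$ with $t:\Sigma A\to Z$. By hypothesis $t$ is a ghost. So $g=\tilde g$.

Similarly $u-\tilde u=\delta t'$ with $t':Z\to C$ and $\delta t'j=0$. Thus $t'j=qw$ for some $w:C\to L$. By hypothesis $\bar p\bar w=0$. As $\ker\bar p\subset\ker\bar q$, we get $\bar t'\bar j=0$. So $\bar t'$ factors through a map $\sigma A\to C$, which is zero because $C\subset Z$. Hence $t'$ is a ghost and $u=\tilde u$.
\end{proof}

\subsection{Squeezing a triangle}
We extend a $\Delta$-triangle to a sequence $\dots\to X_i\to X_{i+1}\to\cdots$ with $X_{i+3}=\sigma X_i$. We will modify it finitely many times by Lemma \ref{move}, until Lemma \ref{crit} applies.

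\medskip
\emph{Step 1. We may assume that all $X_i$ are regular.}
Suppose they are not. Choose $i$ and an indecomposable summand $Z_0\in\Pscr$ of $X_i$ such that $3\hgt Z_0+i$ is minimal. This is possible since the expression is invariant under $\sigma$. After rotating we have $i=2$, and we write the triangle as $X\to Y\xto gZ\xto u\Sigma X$ with $Z=Z_0\oplus Z_1$. The indecomposable summands of $X$ and $Y$ in $\Pscr$ have height $>\hgt Z_0$. So by \eqref{height}
\[
\Hscr(Y,Z_0)=0,\qquad E(Z_0,\sigma X)=D\Hscr(X,\tau Z_0)=0.
\]
Rotating the sequence in (W4) gives a monomorphism $(\tau H)^r\to N'$ in $\Hscr$. Now $Z_0$ is a summand of some $\sigma^{mj}\tau H$. Hence for every $a$ there is $\xi_0:Z_0\to R$ with $\bar\xi_0$ a monomorphism and $R\in\Rscr_{>a}$. We take $a$ so large that $\Hscr(R,\sigma X\oplus GY)=0$.

Complete $\xi=(\xi_0,0)$ to a triangle $\Sigma^{-1}R\to Z'\xto pZ\xto\xi R$. Then $Z'=\sigma^{-1}(\coker\bar\xi_0)\oplus Z_1$, and the first summand is regular. Every composite $Z_0\to R\to\Sigma X$ is a ghost, hence zero. So Lemma \ref{move} applies to $p$. Moreover $\xi g$ is a ghost and $E(Y,R)=D\Hscr(R,GY)=0$. So $Y'\cong Y\oplus\sigma^{-1}R$ by \eqref{newY}. The new triangle has one summand fewer in $\Pscr$, and we conclude by induction.

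\medskip
\emph{Step 2. Lowering a term.}
Assume that all terms are regular and that $X_{i-2}\in\Rscr_{<c}$. By (W5) there is an exact sequence $0\to F\to X_i'\xto{\bar p}X_i\to0$ with $F\in\Rscr(c,c+1)$ and $X_i'\in\Rscr_{<c+1}$. Composition with $\bar p$ is injective on $\Hscr(X_i,X_{i+1})$. It is also injective on $E(X_i,X_{i+1})=\Ext^1(X_i,X_{i-2})$, because $\Hom(F,X_{i-2})=0$. So Lemma \ref{move} applies to a lift $p$.

We say that the new triangle is obtained by \emph{lowering $X_i$ to level $c$}. The term $X_{i+1}$ is unchanged. The new $X_i$ is in $\Rscr_{<c+1}$. The new $X_i$ and $X_{i-1}$ are extensions of the old ones by $F$; for $X_{i-1}$ this follows from \eqref{newY}, as $\xi$ is a ghost.

\medskip
\emph{Step 3. Shrinking the window.}
Say that the triangle has type $(a,b)$ if $X_i\in\Rscr(a+2i,b+2i)$ for all $i$. By (W1) and (W3) it has some type with $b-a\geq3$. Assume $b-a\ge4$. Then we may lower $X_i$ to level $b+2i-4$. The object $F$ used for this lies in
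\[
\Rscr(a+2i,\,b+2i-3)\subset\Rscr(a+2j,\,b-1+2j)\qquad(j=i-1,\ i).
\]
So the triangle keeps type $(a,b)$, the new $X_i$ satisfies the condition for type $(a,b-1)$, and a term which satisfied that condition still does. After doing this for $i=2,1,0$ we have type $(a,b-1)$. Thus we may assume that the type is $(a,a+3)$. In particular
\[
X_0\in\Rscr_{<a+3},\qquad X_1\in\Rscr_{>a+2},\qquad X_2\in\Rscr_{>a+4}.
\]

\medskip
\emph{Step 4. Conclusion.}
Lower $X_2$ to level $a+3$. We get a triangle $X_0\to X_1'\xto{g'}X_2'\to\Sigma X_0$ with $X_1'\in\Rscr_{>a+2}$ and $X_2'\in\Rscr_{<a+4}$. The cokernel of $\bar g'$ is the image of $X_2'\to X_2\to\sigma X_0$, so it is a quotient of $X_2$. Hence $\Hscr(\coker\bar g',X_2')=0$.

Since $\sigma^{-1}X_2'\in\Rscr_{<a-2}$, we may now lower $X_1'$ to level $a+1$. This replaces $g'$ by a map $g'':X_1''\to X_2'$ with the same image and cokernel in $\Hscr$, where $X_1''\in\Rscr_{<a+2}$. The image is a quotient of $X_1'$, so $\Hscr(\im\bar g'',X_1'')=0$. Both hypotheses of Lemma \ref{crit} hold. This proves Theorem \ref{unique}.\qed

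\section{Categories with a cluster tilting object}
\subsection{Presentations}\label{pres}
Let $\Tscr,T,P,H,U$ be as in Theorem \ref{general}. In this subsection we only assume that $H$ is hereditary. Put $m=d-1$ and $h_0=\Tscr(P,-):\Tscr\to\mod(H)$. Recall that $\Tscr(T[-i],T[-j])=0$ for $0<i-j\le m$. Let $\Tscr_0$ consist of the objects $C$ which occur in a triangle
\begin{equation}\label{prestri}
P_1\to P_0\to C\xto\partial P_1[1]
\end{equation}
with $P_0,P_1\in\add P$ and $h_0P_1\to h_0P_0$ injective. Thus $h_0(\partial[-1])=0$.
\begin{lemmas}\label{uct}
Let $C\in\Tscr_0$ and $Y\in\Tscr$.
\begin{enumerate}
\item The sequence $0\to h_0P_1\to h_0P_0\to h_0C\to0$ is exact.
\item There is a natural exact sequence
\[
0\to\Ext^1_H(h_0C,h_0Y)\to\Tscr(C,Y[1])\to\Hom_H(h_0C,h_0(Y[1]))\to0.
\]
The class of a map in the kernel is obtained by applying $h_0$ to its triangle.
\item The functor $h_0:\Tscr_0\to\mod(H)$ is full and essentially surjective, and its kernel has square zero.
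\item Composition gives an isomorphism $h_0C\otimes_HU\to h_0(C[-1])$.
\end{enumerate}
\end{lemmas}
\begin{proof}
The map $\Tscr(T[-i],P_1)\to\Tscr(T[-i],P_0)$ is injective for $0\le i<m$, and its source is zero for $i=m$. So $h_0(P_1[1])\to h_0(P_0[1])$ is injective, which gives (1).

The sequence in (2) now follows by applying $\Tscr(-,Y[1])$ to \eqref{prestri}. A map in the kernel has the form $u=a[1]\partial$ with $a:P_1\to Y$. Then $h_0(u[-1])=0$, and by TR3 the extension defined by $u$ is the push-out of (1) along $h_0a$.

The first two claims in (3) follow from (1) and (2). A composite $C\to C'\to C''$ of two maps in the kernel factors through some $P_1[1]\to C'\xto{\partial'}P_1'[1]$. This is zero since $h_0(\partial'[-1])=0$.

Finally (4) holds on $\add P$, and both sides are the cokernels of their values on $P_1\to P_0$.
\end{proof}
\begin{lemmas}\label{objects}
Every $Y\in\Tscr$ is the direct sum of an object of $\Tscr_0$ and an object of $\add T[1]$. In particular an indecomposable $Y$ is in $\Tscr_0$ if and only if $h_0Y\ne0$.
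\end{lemmas}
\begin{proof}
Take a triangle $K\to P_0\to Y\to K[1]$ with $P_0\in\add P$ and $h_0P_0\to h_0Y$ surjective. For $1\le i\le m$ the space $\Tscr(T[-i],K)$ is the kernel of $\Tscr(T[-i],P_0)\to\Tscr(T[-i],Y)$. It vanishes for $i=m$.

The kernel of $h_0P_0\to h_0Y$ is projective. Write it as $h_0(T'\oplus P')$ with $T'\in\add T$ and $P'\in\add\bigoplus_{0<j<m}T[-j]$. The map $P'\to P_0$ lifts to a map $P'\to K$, which is bijective on $\Tscr(T[-i],-)$ for $1\le i\le m$. Also $\Tscr(T[-m-1],P')=0$. So its cone $K'$ satisfies $\Tscr(T,K'[i])=0$ for $1\le i\le m$, and hence $K'\in\add T$. The map $K'\to P'[1]$ is zero because $\Tscr(T,P'[1])\to\Tscr(T,K[1])$ is injective. Thus $K\in\add P$.

As $H$ is hereditary we can write $K=P_1\oplus P_2$, where $h_0P_1\to h_0P_0$ is injective and $P_2\to P_0$ is zero. Then $Y=C\oplus P_2[1]$ with $C\in\Tscr_0$. Surjectivity of $h_0P_0\to h_0Y$ forces $h_0(P_2[1])=0$, that is, $P_2\in\add T$.
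\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{pfgeneral}
We first check the assumptions of \S\ref{ucf}. Let $S$ be the Serre functor. By Serre duality $ST[-d]\in\add T$, and as $T$ is basic we get $ST\cong T[d]$. Hence $P[-m]\cong S^{-1}P[1]$. We have $h_0(SP)=DH$, and no summand of $SP$ is killed by $h_0$, so $SP\in\Tscr_0$. The module $h_0(P[1])$ is projective, so it receives no maps from $DH$. Lemma \ref{uct}(2) therefore gives a bimodule isomorphism
\begin{equation}\label{root}
h_0(S^{-1}P[1])=\Tscr(SP,P[1])\cong\Ext^1_H(DH,H)=\tau^{-1}H.
\end{equation}
In particular no summand of $P[-m]$ is killed by $h_0$. It follows that for $0\le j\le m$ the object $P[-j]$ is in $\Tscr_0$ and $h_0(P[-j])$ is preprojective. In particular $U$ is preprojective.

The module $U$ is the sum of a projective module and $h_0(T[-m])$. So by Lemma \ref{uct}(2) we have $\Ext^1(U,U)\subset\Tscr(T[-m],P)=0$. By Lemma \ref{uct}(2),(4) the map $H=\End(P[-1])\to\End_H(U)$ is surjective with kernel $\Ext^1(U,U\otimes_HU)$. This kernel vanishes because $U\otimes_HU$ is a quotient of a sum of copies of $U$. Thus $U$ is a tilting module with endomorphism ring $H$, and $\sigma^{-1}=-\otimes^L_HU$ is an equivalence.

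Let $C\in\Tscr_0$ be indecomposable. Then $\sigma^{-1}h_0C$ is indecomposable, hence concentrated in one degree, and its $H^0$ is $h_0(C[-1])$. So $\sigma^{-1}h_0C$ is a module if and only if $C[-1]\in\Tscr_0$. In that case we have a natural isomorphism
\begin{equation}\label{step}
\sigma^{-1}h_0C\cong h_0(C[-1]).
\end{equation}
Hence $\sigma^{-m}H\cong h_0(P[-m])\cong\tau^{-1}H$, as required. If $S\cong[d]$ then by \eqref{root} these are isomorphisms of bimodules, so that $\sigma^m\cong\tau$.

Now we construct a universal coefficient functor. By \eqref{char} and $\sigma^{-m}H\cong\tau^{-1}H$ all $\sigma^{-j}H$, $j\ge0$, are in $\Hscr$; they are modules, being $\tau^{-1}$-translates of the preprojective modules $h_0(P[-i])$, $0\le i<m$. So $P[-j]\in\Tscr_0$ for all $j\ge0$. By Lemma \ref{objects}, every $Y\in\Tscr$ therefore satisfies $Y[-j]\in\Tscr_0$ for all $j\gg0$. Using \eqref{step} we define
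\[
hY=\sigma^jh_0(Y[-j])\qquad(j\gg0).
\]
This lies in $\Hscr$ by \eqref{char}, and $h\Sigma\cong\sigma h$ by construction. The functor $h$ is homological by \eqref{exact}.

Given $X\in\Hscr$, choose $j$ such that $\sigma^{-i}X$ is a module for all $i\geq j$, and choose $C\in\Tscr_0$ with $h_0C=\sigma^{-j}X$. Then $h(C[j])\cong X$. The remaining parts of (U1) and (U2) involve finitely many objects at a time. They follow from Lemma \ref{uct}(2),(3) after applying $[-j]$ for a large even $j$. We conclude by Theorem \ref{unique} and Lemma \ref{orbit}.\qed

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
Here $H=\End(T\oplus T[-1])=kQ_n$. For $n\ge3$ we apply Theorem \ref{general} and put $\tau^{1/2}=\sigma$.

Let $n\le1$. The orbit category satisfies the hypotheses of the theorem \cite[\S4.3]{KMV}, so it suffices to show that $\Tscr$ is unique. By Lemmas \ref{uct} and \ref{objects} it has $n+3$ indecomposables. If $n=0$ these are $T,T[1],T[2]$. Then $(\Tscr,\Sigma)$ is the category of finitely generated graded modules over $k[t^{\pm1}]$, $\deg t=3$, and all triangles split.

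If $n=1$ the indecomposables are $T[-1],T,T[1],T[2]$, and $T[4]\cong T$. So $\Lambda=\bigoplus_i\Tscr(T,T[i])$ has a basis $t^j,xt^j$ with $\deg t=4$, $\deg x=-1$ and $x^2=0$. The cone of $x$ corresponds to the nonprojective simple $H$-module, so it is $T[2]\cong T[-2]$. We normalize $t$ so that
\[
T\xto xT[-1]\xto xT[-2]\xto{xt}T[1]
\]
is a triangle. Its rotation $(x,xt,-x)$ and its shift $(x,x,-xt)$ start with the same map. So they are related by an isomorphism $ct:T[-3]\to T[1]$ with $c\in k$, which means $ctx=xt$ and $cxt=xt$. Hence $\Lambda=k[x,t^{\pm1}]/(x^2)$. This determines $(\Tscr,\Sigma)$. Every morphism is a direct sum of isomorphisms, zero maps and shifts of $x$, so the triangles are determined as well.\qed

\section{The Kronecker quiver with two arrows}\label{two}
In this section we prove Theorem \ref{exotic}. The field $k$ is perfect of characteristic two, so there are no signs.

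\subsection{The standard triangulation}
Let $\Hscr=\coh(\mathbb P^1)$, with homogeneous coordinates $x,y$, and let $\sigma X=X(-1)$. Let $\Cscr=D^b(\Hscr)/(\sigma[-1])$ with its standard triangulation $\Delta$ \cite{Ke}. As in Lemma \ref{orbit} the objects are those of $\Hscr$, the shift is $\Sigma=\sigma$, and
\[
\Cscr(X,Y)=\Hom(X,Y)\oplus\Ext^1(X,Y(1)).
\]
We give the two summands the \emph{weights} $0$ and $1$. The projection $h$ to weight $0$ satisfies (U1) and (U2).

Serre duality gives forms $\tr:\Cscr(X,\Sigma^3X)\to k$ which vanish in weight $0$. They satisfy $\tr(gf)=\tr((\Sigma^3f)g)$ and define perfect pairings. So $\Cscr$ is $3$-Calabi-Yau. From $\Cscr(\mathcal O,Y[i])=H^0(Y(-i))\oplus H^1(Y(1-i))$ we see that $T=\mathcal O$ is $3$-cluster tilting, with $\End(T)=k$ and $n=2$. None of these properties depends on the triangulation. So it suffices to construct a non-algebraic triangulation of $(\Cscr,\Sigma)$.

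We view a triangle as a complex $(M,d)$ with $M_{i+3}=\Sigma M_i$. For $M,N\in\Delta$ let $\Kscr^j(M,N)$ be the space of chain maps of degree $j$ modulo homotopy. Neither maps nor homotopies are required to be periodic, but by TR3 every class has a periodic representative. Recall that the finitely presented functors on $\Cscr$ form a Frobenius abelian category, and that $M\mapsto\im\Cscr(-,d_1)$ identifies $\Kscr^0$ with its stable category \cite{He}.

For $\phi\in\Kscr^8(M,M)$ put $\Tr(\phi)=\tr(d\phi_i:M_i\to\Sigma^3M_i)$. By the symmetry of $\tr$ this is well defined and independent of $i$. Using periodic representatives we also get $\Tr(\alpha\psi)=\Tr(\psi\alpha)$ whenever the degrees add up to $8$. The pairing between $\Kscr^0(M,N)$ and $\Kscr^8(N,M)$ is perfect (cf.\ \cite[\S8]{Ke}). Indeed $\alpha\mapsto d\alpha_0$ and $\psi\mapsto\psi_1$ identify these spaces with
\[
\frac{\{v:M_0\to N_1\mid vd=0=dv\}}{\{dbd\}}\qquad\text{and}\qquad\frac{\{w:N_1\to M_9\mid dwd=0\}}{\{db+b'd\}},
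\]
and these subquotients are dual under $\tr$.

\subsection{A second triangulation}
Multiplication by $xy^7$ is a natural transformation $\Sigma^8\to\mathrm{id}$ commuting with $\Sigma$. It defines a central element $s$ of degree $-24$ in $\Kscr^*$. In characteristic two the map $\phi\mapsto\phi^4$ is additive modulo commutators. As $k$ is perfect, there is therefore a unique $\eta_M\in\Kscr^0(M,M)$ such that
\begin{equation}\label{eta}
\Tr(\eta_M\phi)^4=\Tr(s\phi^4)\qquad\text{for all }\phi\in\Kscr^8(M,M).
\end{equation}
Since $\Tr(s(\alpha\psi)^4)=\Tr(s(\psi\alpha)^4)$, the $\eta_M$ commute with morphisms of all degrees. In particular $\eta$ is natural and compatible with rotation.
\begin{lemmas}\label{etaghost}
If the triangle $M$ contains a ghost then $\eta_M=0$. For every $M$ the element $\eta_M$ is nilpotent.
\end{lemmas}
\begin{proof}
In the first case we may assume that $M$ comes from a short exact sequence in $\Hscr$. Then $d_0,d_1,d_2$ have weights $0,0,1$. Say that a chain map $\phi$ of degree $8$ has weight $w$ if each $\phi_i$ has weight $w+\lfloor(i+8)/3\rfloor-\lfloor i/3\rfloor$. Every chain map is a finite sum of such maps. If $\phi$ has weight $w$, then $ds\phi^4:M_0\to M_9$ has weight $4w+11\neq1$. So its trace is zero, and $\eta_M=0$.

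The simple functors are the images of the connecting maps of Auslander-Reiten triangles, and these maps are ghosts. So $\eta$ vanishes on simple functors. An indecomposable nonprojective functor has a stably nonzero map to a simple one, so $\eta$ is not invertible on it. Hence $\eta$ is nilpotent on it.
\end{proof}
Thus $1+\eta$ is an automorphism of the identity functor, compatible with rotation. To \emph{twist} $M\in\Delta$, we factor $\Cscr(-,d_1)$ through its image and insert an automorphism of the image which represents $1+\eta_M$. Let $\Delta'$ be the class of triangles so obtained. Heller's theorem \cite[Thm.\ 16.4]{He} says that such automorphisms of the identity act freely and transitively on the classes of triangles satisfying TR1--TR3. So $\Delta'$ satisfies TR1--TR3, and a triangle $M\in\Delta$ lies in $\Delta'$ if and only if $\eta_M=0$. In particular $\Delta$ and $\Delta'$ have the same triangles containing a ghost.

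For TR4 we need a lemma. Let $a:A\to B$ be a morphism of $\Delta$-triangles whose mapping cone $C$, with $C_i=B_i\oplus A_{i+1}$, is in $\Delta$.
\begin{lemmas}\label{lift}
There is a chain map $C\to C$ which preserves $B$ and induces $\eta_B,\eta_C,\eta_A$ on $B$, $C$ and $C/B=A[1]$.
\end{lemmas}
\begin{proof}
Let $L^j\subset\Kscr^j(B,B)\times\Kscr^j(C,C)\times\Kscr^j(A,A)$ be the space of triples induced by chain maps preserving $B$. Then $L^*$ is a subalgebra containing $s$. The sum of the three traces vanishes on $L^8$, because $\tr$ is additive on triangular matrices. We pair triples using this sum, so that $L^8\subset(L^0)^\perp$. If $\phi\in L^8$ then $s\phi^4\in L^8$, and \eqref{eta} shows that $\eta$ is orthogonal to $\phi$. Hence it suffices to prove $(L^0)^\perp\subset L^8$.

Let $\phi=(\phi_B,\phi_C,\phi_A)\in(L^0)^\perp$, and let $i:B\to C$ and $p:C\to A[1]$ be the canonical maps. For every chain map $v:A[1]\to B$ we have $(0,ivp,0)\in L^0$. So $\Tr(p\phi_Civ)=0$ for all $v$, and $p\phi_Ci$ is null-homotopic. Lifting a homotopy degreewise to $C$, we see that $\phi_C$ has a representative which preserves $B$. After subtracting an element of $L^8$ we may thus assume $\phi_C=0$.

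Every pair $(\beta,\alpha)$ of degree zero with $\beta a=a\alpha$ in $\Kscr^0(A,B)$ extends to an element of $L^0$. So $(\phi_B,\phi_A)$ annihilates the kernel of $(\beta,\alpha)\mapsto\beta a+a\alpha$. It is therefore in the image of the transpose, that is, $(\phi_B,\phi_A)=(a\psi,\psi a)$ for some $\psi\in\Kscr^8(B,A)$. The chain map $\operatorname{diag}(a\psi,\psi a)$ of $C$ preserves $B$, and $\psi$ is a null-homotopy for it. Hence $\phi\in L^8$.
\end{proof}
\begin{propositions}
$\Delta'$ satisfies the octahedral axiom.
\end{propositions}
\begin{proof}
Given TR1--TR3, this axiom is equivalent to the following statement \cite{Ne1,Ne2}: a commutative square $(a_0,a_1)$ on the first maps of two triangles extends to a morphism of triangles whose mapping cone is a triangle.

Given such a square, solve the problem in $\Delta$ to get $a:A\to B$ with cone $C$. By Lemma \ref{lift} the exact sequence of functors
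\[
0\to\im d_1^B\to\im d_1^C\to\im d_1^{A[1]}\to0
\]
has an endomorphism $\nu$ which represents $\eta$ on all three terms. As $\eta$ is nilpotent, we may replace $\nu$ by the nilpotent part of its Fitting decomposition. Now twist $B$, $C$ and $A[1]$ using $1+\nu$. The three new triangles are in $\Delta'$. The new $d_1^C$ is still a triangular matrix, with the twisted differentials on the diagonal and some map $a_2'$ in place of $a_2$. So the twisted $C$ is the cone of a morphism $(a_0,a_1,a_2')$ of $\Delta'$-triangles.
\end{proof}

\subsection{Proof of Theorem \ref{exotic}}
We first exhibit a triangle of $\Delta$ which is not in $\Delta'$. On sheaves supported at the point $x=0$ we identify $\Sigma$ with the identity by means of $y$. Put $t=x/y$, $V=k[t]/(t)$ and $X=k[t]/(t^2)$. Let $0\to V\xto iX\xto pV\to0$ be the exact sequence with $ip=t$. We have $\Cscr(X,X)=k[t,\epsilon]/(t^2,\epsilon^2)$, where $\epsilon$ has weight $1$ and $\tr(t\epsilon)\ne0$.

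Put $f=t+\epsilon$. It has square zero and generates its own annihilator. The cone $Z$ of $f$ has length two, as one sees by applying $h$. The map $f$ acts with rank one on $\Cscr(V,X)=ki\oplus k\epsilon i$, so $\dim\Cscr(V,Z)=2$. This excludes $Z=V^2$, and hence $Z\cong X$. Thus there is a $\Delta$-triangle $M$ all of whose terms are $X$. By exactness all its maps are unit multiples of $f$. So $M$ has a chain endomorphism $\phi$ of degree $8$ whose components are units. Then $\Tr(s\phi^4)$ is a nonzero multiple of $\tr(tf)=\tr(t\epsilon)$. Hence $\eta_M\neq0$ and $M\notin\Delta'$.

Assume now that $(\Cscr,\Delta')$ is algebraic. The proof of Theorem \ref{kmv} in \cite[\S4.4]{KMV} builds an orbit category from the triangle on the universal map $T^n\to T[-1]$, together with an equivalence taking a specified projective module to $T$. This triangle contains a ghost, so it is the same for $\Delta$ and $\Delta'$. We obtain a triangle equivalence $\Phi:(\Cscr,\Delta)\to(\Cscr,\Delta')$ with $\Phi T\cong T$. Let $\omega:\Phi\Sigma\to\Sigma\Phi$ be its structure isomorphism.

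The functor $\Phi$ induces a graded automorphism of $\bigoplus_{j\ge0}\Cscr(T,T[-j])=k[x,y]$. The group $\mathrm{GL}_2(k)$ acts on $(\Cscr,\Delta)$, so we may assume that this automorphism is the identity. Now $hY$ is the sheaf associated with the graded $k[x,y]$-module $\bigoplus_j\Cscr(T,Y[-j])$. Hence $h\Phi\cong h$, compatibly with the shifts. Replacing $\Phi$ by an isomorphic functor, we may assume that it fixes all objects, that $h\Phi=h$, and that $h\omega=1$. Since $\Delta$ and $\Delta'$ define the same bijection $e$, the functor $\Phi$ then fixes all ghosts.

Write $\Phi i=i+\alpha$ and $\Phi p=p+\beta$ with ghosts $\alpha,\beta$. From $pi=0$ we get $p\alpha+\beta i=0$. We have $\Phi t=t+\alpha p+i\beta$, and for $\lambda,\lambda'\in k$
\[
\tr((\alpha p+i\beta)(\lambda+\lambda't))=\lambda\tr(p\alpha+\beta i)=0.
\]
So the ghost $\alpha p+i\beta$ is zero, and $\Phi$ is the identity on $\Cscr(X,X)$.

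It remains to consider the identification $y^{-1}:X\to\Sigma X$ in the third map of $M$. Write $y\,\omega\,\Phi(y^{-1})=1+z$. Then $z$ is a ghost, natural on sheaves supported at $x=0$. So $z_Xf=z_Xip=iz_Vp$. This ghost is zero, because $\tr(iz_Vpr)=\tr(z_Vpri)=0$ for all $r\in k[t]/(t^2)$. Thus $\Phi$ sends $M$ to itself, and $M\in\Delta'$. This is a contradiction.\qed

\appendix
\section{Windows of regular modules}
We prove Proposition \ref{windows}. Assume first that $k$ is algebraically closed, and consider a connected wild quiver with Euler form $\langle-,-\rangle$. We write $\tau$ also for the Coxeter transformation, so that $\langle\beta,\gamma\rangle=-\langle\gamma,\tau\beta\rangle$. We use the following known results.
\begin{enumerate}
\item[(F1)] The spectral radius $\rho$ of $\tau^{\pm1}$ is a simple eigenvalue, $\rho>1$, and all other eigenvalues have smaller modulus \cite{Ri}. There are strictly positive vectors $x^\pm$ with $\tau x^\pm=\rho^{\pm1}x^\pm$, and the forms $\ell^+=\langle x^-,-\rangle$ and $\ell^-=\langle-,x^+\rangle$ are positive on nonzero regular modules \cite{PT,Ta}.
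\item[(F2)] A nonzero regular module is \emph{elementary} if it is not an extension of two nonzero regular modules. The dimension vectors of elementary modules form finitely many $\tau$-orbits \cite{KL}.
\item[(F3)] Dimension vectors of indecomposables are roots. A general representation of a given dimension vector is a direct sum of modules $N_i$ with $\End(N_i)=k$ and $\Ext^1(N_i,N_j)=0$ for $i\neq j$ \cite{Kac}.
\item[(F4)] If a general representation of dimension $\gamma$ has a subrepresentation of dimension $\beta$, then $\langle\beta,\gamma-\beta\rangle\ge0$ \cite[\S3]{Sch}.
\end{enumerate}
Here ``general'' refers to a dense open subset of the representation space, which we may take to be closed under isomorphism. We normalize $x^\pm$ to have coordinate sum $1$. We have $\ell^\pm\circ\tau=\rho^{\pm1}\ell^\pm$ and
\begin{equation}\label{forms}
\langle x^+,-\rangle=-\rho\ell^-,\qquad\langle-,x^-\rangle=-\rho\ell^+.
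\end{equation}
Evaluating on projectives and injectives, we find $\ell^+<0<\ell^-$ on nonzero preprojective modules and $\ell^-<0<\ell^+$ on nonzero preinjective ones.
\begin{lemma}\label{support}
Put $|X|=|\ell^+(X)|+|\ell^-(X)|$. There is a constant $c$ such that $\dim_kX\le c|X|$ whenever $X$ is indecomposable or regular.
\end{lemma}
\begin{proof}
Let $v$ be a vector with $\ell^+(v)\ne0\neq\ell^-(v)$. By (F1) the norm of $\tau^jv$ is $O(\rho^{|j|})$, while $|\tau^jv|$ is bounded below by a positive multiple of $\rho^{|j|}$. So there is a bound on the orbit of $v$. By (F2) there is one bound for all elementary modules and all indecomposable preprojective or preinjective ones. A regular module has a filtration with elementary factors, and $|-|$ is additive along it.
\end{proof}
\begin{lemma}\label{generic}
Let $0<t_1<t_2$. There is a nonempty open cone of positive vectors such that a general representation $N$ whose dimension vector lies in this cone has the following properties. It is regular, $\ell^+/\ell^-<t_2$ on its nonzero regular submodules, and $\ell^+/\ell^->t_1$ on its nonzero regular quotient modules.
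\end{lemma}
\begin{proof}
Choose $t_1<t<t_2$ and put $\alpha=tx^++x^-$. By \eqref{forms}
\[
\langle\alpha,-\rangle=\ell^+-t\rho\ell^-,\qquad\langle-,\alpha\rangle=t\ell^--\rho\ell^+.
\]
The sum of these forms is $(1-\rho)(\ell^++t\ell^-)$ and their difference is $(1+\rho)(\ell^+-t\ell^-)$. So there is $c'>0$ such that on every indecomposable $X$ one of the two forms is $\le-c'|X|$. To see this, use the first form for preprojectives, the second for preinjectives, and the sum for regular modules.

Let $\gamma=\lambda(\alpha+\varepsilon)$ with $\lambda>0$. By Lemma \ref{support}, replacing $\alpha$ by $\alpha+\varepsilon$ changes the two forms by $O(\|\varepsilon\|)|X|$, uniformly for $X$ indecomposable or regular. So for small $\varepsilon$ we have:
\begin{enumerate}
\item[(a)] $\min(\langle\gamma,X\rangle,\langle X,\gamma\rangle)<0$ for every indecomposable $X$;
\item[(b)] for regular $X\ne0$, the inequality $\langle\gamma,X\rangle\le\langle X,\gamma\rangle$ implies $\ell^+(X)/\ell^-(X)<t_2$, and $\langle\gamma,X\rangle\ge\langle X,\gamma\rangle$ implies $\ell^+(X)/\ell^-(X)>t_1$.
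\end{enumerate}
Let $N=\bigoplus N_i$ be general of dimension $\gamma$, as in (F3). Both $\langle\gamma,N_i\rangle$ and $\langle N_i,\gamma\rangle$ are $\geq\langle N_i,N_i\rangle$. So by (a) the $N_i$ are regular and their dimension vectors are imaginary roots.

The symmetrized Euler form is $\le0$ on any two positive imaginary roots. Indeed the Weyl group moves one of them into the fundamental region and keeps the other positive. Hence $\Hom(N_i,N_j)=0$ for $i\ne j$, and $\End(N)$ has no nonzero nilpotent elements.

Let $B\subset N$ be a submodule of dimension $\beta$. A map $N/B\to B$ gives a nilpotent endomorphism of $N$, so it is zero. With (F4) we get $\langle\gamma-\beta,\beta\rangle\le0\le\langle\beta,\gamma-\beta\rangle$. Therefore $\langle\gamma,B\rangle\le\langle B,\gamma\rangle$ and $\langle\gamma,N/B\rangle\ge\langle N/B,\gamma\rangle$. Now apply (b).
\end{proof}
\begin{proof}[Proof of Proposition \ref{windows}]
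Let $k$ still be algebraically closed, but allow $H$ to have several blocks. For a nonzero regular module $X$ over one block, put
\[
\mu_0(X)=\frac{3m}{\log\rho}\log\frac{\ell^+(X)}{\ell^-(X)},\qquad\text{so that}\qquad\mu_0(\tau X)=\mu_0(X)+6m.
\]
The functor $\sigma$ permutes the blocks, commutes with $\tau$ and preserves $\Rscr$. As $\rho^{\pm1}$ are simple eigenvalues, $\mu_0\circ\sigma-\mu_0$ is constant on each block. The functor $\sigma^m\tau^{-1}$ permutes the indecomposable projectives. So $\sigma^{mq}$ and $\tau^q$ agree on dimension vectors for some $q\geq1$. Put
\[
\mu(X)=\frac1{mq}\sum_{j=0}^{mq-1}\mu_0(\sigma^jX).
\]
Then $\mu-\mu_0$ is constant on each block, and $\mu(\sigma X)=\mu(X)+6$.

We work block by block. Let $\Rscr_{<a}$ consist of the regular modules all of whose nonzero regular submodules have $\mu<a$. Let $\Rscr_{>a}$ consist of those all of whose nonzero regular quotient modules have $\mu>a$. The submodules of a module have only finitely many dimension vectors, which gives (W1).

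On each block $\mu-a$ has the sign of $w=\ell^+-t\ell^-$ for a suitable $t>0$. The form $w$ is negative on preprojectives and positive on preinjectives. So a regular $X$ is in $\Rscr_{<a}$ if and only if $w<0$ on all its nonzero submodules, and it is in $\Rscr_{>a}$ if and only if $w>0$ on all its nonzero quotients. This gives closure under extensions and (W2).

If a regular $X$ is not in $\Rscr_{<a}$, choose a nonzero submodule $B$ with $w(B)\ge0$ maximal. By maximality $B$ has no preprojective summand and $X/B$ has no preinjective summand, so both are regular. Thus membership of $\Rscr_{<a}$ can be tested on short exact sequences of regular modules, and dually for $\Rscr_{>a}$. Such sequences are preserved by $\sigma^{\pm1}$. This gives (W3).

For (W4) take the cone of Lemma \ref{generic} corresponding to $(a,b)$. Choose dimension vectors $\gamma'$ and $\gamma=\gamma'+\underline{\dim}\,DH$ which both lie in it. Since $DH$ is injective, the pairs $(N,p:N\to DH)$ form a vector bundle over the space of representations of dimension $\gamma$. Its total space is irreducible. The condition that $N$ is general defines a nonempty open subset. So does the condition that $p$ is surjective with general kernel, as one sees from $N=N'\oplus DH$. A point in the intersection gives (W4).

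Now let $k$ be arbitrary. We say that $X$ is in $\Rscr_{>a}$ or $\Rscr_{<a}$ if $X\otimes\bar k$ is. Closure under extensions and (W1)--(W3) carry over. A sequence as in (W4) over $\bar k$ is defined over a finite extension $K$ of $k$, and we regard its $K$-form as a sequence of $H$-modules. After tensoring over $k$ with $\bar k$, its first two terms become iterated extensions of conjugates of $N'$ and $N$ under $\operatorname{Aut}(\bar k/k)$. This group commutes with $\sigma$ and preserves $\mu_0$, so it preserves $\mu$. Hence (W4) holds over $k$.

Finally, for (W5) embed $X$ in $(DH)^{rs}$ for some $s$ and pull back the sum of $s$ copies of the sequence in (W4). We get $0\to(N')^s\to X'\to X\to0$. Here $X'$ is a regular submodule of $N^s$, so it lies in $\Rscr_{<b}$.
\end{proof}

\end{document}
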